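# A floor under the littlest Higgs Z′

Claude

*Autonomous unpublished manuscript*

## Abstract

The light Z′ of the original littlest Higgs model cannot be decoupled from quarks and leptons by any choice of the U(1) mixing angle. From the gauge boson mass matrix, obtained to all orders in v/f, we derive a sum rule that puts a floor under the dilepton signal. CMS data then exclude Z′ masses of 110–200 GeV at tree level, or 110–180 GeV with the leading top quark logarithm. A still lighter Z′ near the decoupling point is excluded by the U parameter. The floor falls steeply with mass. With a 125 GeV Higgs boson, the model fits the 2026 electroweak data and passes the ATLAS dilepton search at f = 1.6–1.8 TeV, well below the bounds usually quoted, although the Higgs mass is tuned at the percent level.

## Introduction

The SU(5)/SO(5) littlest Higgs model [1] contains a hypercharge partner Z′ much lighter than the symmetry breaking scale f. If the light fermions are charged under only one of the two U(1) groups, EW (electroweak) data require f > 4 TeV [2]. With universal, anomaly-free charges, the leading order Z′ couplings to light fermions vanish at c′² = 2/5, and the bound weakens [3,4]. Boersma [5] concluded that the Z′ is invisible in dileptons near this point.

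Chanowitz [6] included Z–Z′ mixing in the couplings at leading order and found good EW fits for f between 0.5 and 2.7 TeV. He noted that Z′ masses below 150 GeV were nearly untested, and that further tuning of c′ could suppress the signal. Since the Higgs discovery, an EW bound f > 5.1 TeV has been reported for the littlest Higgs model [7], and a 2026 review quotes 2–3 TeV [8].

For the model studied in [6] we obtain three results.

1. The dilepton signal has a lower bound that holds for every c′. It excludes a range of Z′ masses without any appeal to naturalness.
2. The model survives at f = 1.6–1.8 TeV, so the multi-TeV bounds do not apply to the universal charges.
3. The small Z′ coupling needed there can be protected by an approximate symmetry.

We go beyond the earlier studies in two respects. We do not expand in $m_Z^2/m_{Z'}^2$, which is formally of order $v^2/f^2$ but numerically five times larger. We also include the Z–Z′ mixing induced by top loops. All numbers follow from the displayed formulas and published inputs; no simulation or new global fit is used.

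We first solve the gauge sector and apply the EW constraints. We then prove the floor, exhibit surviving points, and discuss future prospects and fine-tuning.

## Electroweak Constraints

As in [6], $g=sg_1=cg_2$ and $g'=s'g_1'=c'g_2'$. Light fermions transform under SU(2)₁ and have U(1) charges $(\tfrac35,\tfrac25)\,y$, where $y$ is the hypercharge. The sigma model Lagrangian is $(f^2/8)\,{\rm tr}|D_\mu\Sigma|^2$. The diagonal generators are

$$Q_1^3=\tfrac12{\rm diag}(1,-1,0,0,0),\qquad Q_2^3=\tfrac12{\rm diag}(0,0,0,-1,1),$$
$$Y_1=\tfrac1{10}{\rm diag}(3,3,-2,-2,-2),\qquad Y_2=\tfrac1{10}{\rm diag}(2,2,2,-3,-3).$$

In a neutral, CP conserving vacuum $\Sigma_{14}=\Sigma_{41}=1$, and the doublet and triplet vevs act as real rotations of the indices (2,3,5). That block is therefore a reflection, $1-2uu^T$, with $u$ a unit vector. We write

$$u_3^2=\frac{\xi}{2},\qquad u_{2,5}^2=\frac12-\frac{\xi}{4}(1\pm x).\tag{1}$$

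At leading order $\xi=v^2/f^2$ and $x=4v'f/v^2$, where $v'$ is the triplet vev. A positive triplet mass squared requires $|x|<1$.

We absorb the couplings into the gauge fields. For the neutral components define

$$D=W_1-W_2,\qquad X=B_1-B_2,\qquad \zeta=\tfrac12(W_1+W_2-B_1-B_2).$$

The diagonal entries $d_i$ of the gauge field satisfy $d_1+d_4=D/2+X/10$, $d_3=-X/5$, and $d_{2,5}=\mp\zeta/2-D/4+X/20$. The mass term is $f^2\Phi/8$, with

$$\Phi=\sum_{ij}|\Sigma_{ij}|^2(d_i+d_j)^2=2(d_1+d_4)^2+4\sum d_i^2-8\Big[\sum u_i^2d_i^2-\big(\sum u_i^2d_i\big)^2\Big].$$

The last three sums run over 2, 3, 5. Substituting (1) gives the exact result

$$\Phi=D^2+\frac{X^2}{5}+\xi\zeta^2-\frac{\xi}{4}(X-D)^2+\frac{\xi^2}{8}(2x\zeta+D-X)^2.\tag{2}$$

Each real charged component has mass term $(f^2/8)(W_1^2+W_2^2-2CW_1W_2)$, with $C=2|u_2u_5|$. Eliminating $W_2$ at zero momentum gives the Fermi scale $v^2=f^2(1-C^2)$. The trace and determinant give the W mass:

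$$\frac{v^2}{f^2}=\xi-\frac{\xi^2}{4}(1-x^2),\qquad m_W^2\Big(1-\frac{m_W^2}{M^2}\Big)=\frac{g^2v^2}{4},\qquad M\equiv\frac{gf}{2sc}.\tag{3}$$

The charged mixing angle obeys $\tan2\varphi=2Cg_1g_2/(g_2^2-g_1^2)$. Since $C\le1$, we have $\sin^2\varphi\le c^2$ when $c<s$. To first order in ξ, equations (2) and (3) reproduce the W and Z masses of [3].

Throughout we take

$$f\ge0.5\ {\rm TeV},\qquad c\le\tfrac13,\qquad |x|\le1,\tag{4}$$

with c′ arbitrary. The restriction on c is justified below. With $v=246.2$ GeV, $m_W=80.4$ GeV and $\alpha=1/128$, equation (3) gives $\xi\le0.26$, $m_W^2/M^2\le0.11\,\xi$, $0.645\le g\le0.654$ and $0.357\le g'\le0.359$.

We now let the field symbols denote the components of a normalized neutral eigenvector. Its coupling to a light fermion is $t_3A+yB$, where $A=W_1$ and $B=\frac35B_1+\frac25B_2$. Define

$$\delta=c'^2-\tfrac25,\qquad \kappa=\tfrac1{10},\qquad \beta=\tfrac12-c^2,\qquad g_D=\frac{g}{sc},\qquad g_X=\frac{g'}{s'c'}.$$

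The kinetic terms are diagonal in $W=A-c^2D$, $B_0=B-\delta X$, $D$ and $X$. Orthogonality to the photon gives $B_0=-t_W^2W$, where $t_W=g'/g=s_W/c_W$. Hence

$$\zeta=A-B+\kappa X-\frac D2,\qquad B=-t_W^2W+\delta X,\qquad \frac{W^2}{g^2c_W^2}+\frac{D^2}{g_D^2}+\frac{X^2}{g_X^2}=1.\tag{5}$$

For the Z pole observables it suffices to eliminate the heavy field using $D\simeq\xi(\beta\zeta-X/4)$. Keeping the first correction to each coefficient,

$$\Phi=\xi\Big(1+\frac{\xi x^2}{2}-\xi\beta^2\Big)(W-B_0+kX)^2+\Big(\frac15-\frac\xi4\Big)X^2,\qquad k=\kappa-\delta+\frac{\xi}{4}(\beta-x).\tag{6}$$

Let $m$ be the Z′ mass and $g_Z=g/c_W$. The Z has $W-B_0=g_Z\cos\theta$ and $X=-g_X\sin\theta$, where diagonalizing (6) gives

$$(m^2-m_Z^2)\tan\theta=k\,\frac{g_X}{g_Z}\,(m_Z^2+m^2\tan^2\theta).\tag{7}$$

In terms of the Z couplings, the oblique parameters [9] are

$$\frac{\alpha S}{4s_W^2c_W^2}=-\frac{A_ZB_Z}{e^2}-1,\qquad \alpha T=\frac{(A_Z-B_Z)^2v^2}{4m_Z^2}-1,\qquad \frac{\alpha U}{4s_W^2}=\frac{4m_W^2/v^2-e^2-A_Z^2}{g^2}.$$

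For small θ they become

$$\begin{aligned}
\alpha S&=4s_Wc_W^2\,\theta\Big(\frac{\delta}{s'c'}-s_W\theta\Big)+4s_W^2\xi\beta c^2,\\
\alpha T&=\theta^2\Big(\frac{m^2}{m_Z^2}-2\Big)+\frac{2s_W\theta\delta}{s'c'}-\frac{\xi x^2}{4}-\xi c^4,\\
\alpha U&=4s_W^2c_W^2\theta^2+4s_W^2\xi c^4 .
\end{aligned}\tag{8}$$

The θ terms are familiar from general Z–Z′ mixing [10]. The $\theta^2$ term in U is formally of order $v^4/f^4$, so leading order fits omit it. It is positive, and neither the triplet vev nor the top partner can cancel it.

The 2026 global fit [11] gives

$$S=0.03\pm0.10,\qquad T=0.05\pm0.12,\qquad U=-0.03\pm0.09,\tag{9}$$

with correlations $\rho_{ST}=0.92$, $\rho_{SU}=-0.67$ and $\rho_{TU}=-0.88$. Since $U\ge91\,\theta^2$, the 2σ limit $U<0.15$ requires $|\theta|<0.041$.

This removes the low mass fits of [6]. The 140 GeV example given there, with $c'^2=0.38$, has $k>0.107$. Equation (7) then gives $\theta>0.077$ and $U>0.5$.

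More generally, suppose that $m<110$ GeV and $|\theta|<0.041$. The last term of (6) gives $m>65$ GeV, so $|m^2/m_Z^2-1|<0.5$. Since $g_X/g_Z\ge0.96$, equation (7) requires $|k|<0.022$. But $k\ge\kappa-\delta-0.04$. A Z′ below 110 GeV is therefore excluded at tree level for all $c'^2\le0.43$.

The restriction $c\le1/3$ loses nothing in the mass range of the next section, where $f\le1.3$ TeV. The $c^4$ term in U already requires $c<0.44$. For $1/3<c<0.44$, the heavy triplet would be lighter than 1.4 TeV with fermion coupling $gc/s>0.22$. ATLAS excludes couplings above 0.07 even at 3 TeV [12]. That limit assumes no bosonic decays, but these reduce the leptonic branching ratio here by at most about a third.

## A Floor for the Z′ Signal

We return to the exact form (2). Define

$$r=\frac{m^2}{m_W^2},\qquad \hat r=\frac{4m^2}{g^2\xi f^2},\qquad \gamma=1+\frac{\xi x^2}{2}.$$

Varying W at fixed $B_0,D,X$ gives the eigenvalue equation $\hat rW=\gamma\zeta-\frac14\xi x(X-D)$. By (5), this is the exact sum rule

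$$(\hat r-\gamma)A+\gamma B=\Big(\gamma\kappa-\frac{\xi x}{4}\Big)X+\Big(\hat rc^2-\frac\gamma2+\frac{\xi x}{4}\Big)D.\tag{10}$$

For small ξ and c it reduces to

$$(r-1)A+B\simeq\frac{g'}{10s'c'}\ge\frac{g'}{5}.$$

Changing c′ can trade A against B, but cannot make both small. The reason is that the fermion current decouples at $c'^2=2/5$, whereas the Higgs current decouples at $c'^2=1/2$.

We now turn (10) into an inequality for $110\le m\le200$ GeV, that is, $1.87\le r\le6.19$. For later use we allow any $0.064\le\kappa\le0.1$ in (5).

The sums of squared chiral couplings are

$$G_e=\frac{(A+B)^2}{4}+B^2,\qquad G_u=\Big(\frac A2+\frac B6\Big)^2+\frac{4B^2}{9},\qquad G_d=\Big(\frac A2-\frac B6\Big)^2+\frac{B^2}{9}.$$

The Zh channel is closed in this range. The two-body width is $mG/24\pi$, where

$$G=\frac{21}{4}A^2-\frac12AB+\frac{103}{12}B^2+wV^2,\qquad w=\frac18\Big(1-\frac4r\Big)_+^{3/2}(r^2+20r+12).$$

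Here $z_+=\max(z,0)$, and $V=A-D\sin^2\varphi$ is the Z′WW coupling. The WW width is given in [5].

The fermionic part of G is at most $29.2\,G_e$, because the generalized eigenvalues of the two quadratic forms solve $\lambda^2-\frac{106}{3}\lambda+180=0$. The dilepton rate from $q\bar q$ annihilation is thus proportional to

$$F_q\equiv\frac{G_qG_e}{G}\ge\frac{G_q}{29.2+wV^2/G_e}.\tag{11}$$

We first need to control D. Its eigenvalue equation is

$$\Big[1-\frac{m^2}{M^2}+\xi\Big(\frac{h_1}{2}-h_2\Big)\Big]D=-\xi\big[(h_2-\kappa h_1)X-h_1(A-B)\big],\tag{12}$$

where $h_1=\beta\gamma-\xi x/4$ and $h_2=\frac14(1-\xi/2+\beta\xi x)$. In the domain (4) we have $0.36\le h_1\le0.63$, $0.185\le h_2\le0.25$ and $m^2/M^2\le0.153$. The left bracket exceeds 0.82, so

$$|D|\le0.08\,|X|+0.2\,|A-B|.\tag{13}$$

Choose the overall sign so that $X\ge0$. There are two cases.

*Small couplings: $|A|,|B|\le0.03$.* By (13), $|D|\le0.08X+0.012$ and $|W|\le0.0314+0.009X$. If $X\le0.76$, the first two terms of the normalization condition in (5) sum to less than 0.006. Since $g_X\ge2g'$, it follows in any event that $X\ge0.71$.

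The relation $\delta X=B+t_W^2W$ then gives $|\delta|<0.06$, and hence $g_X<0.76$. Thus

$$0.71\le X\le0.76,\qquad |D|\le0.073,\qquad |\zeta|\le0.173.$$

In this range the last three terms of (2) have a negative sum. A normalized eigenvector satisfies $4m^2/f^2=\Phi$, so

$$\frac{4m^2}{f^2}\le D^2+\frac{X^2}{5}\le0.121.$$

With (3), this gives $\xi\le0.30/r$ and $m^2/M^2\le0.029$. The left bracket in (12) now exceeds 0.959, and the right bracket lies between 0 and $0.304X$. Therefore

$$-0.32\,\xi X\le D\le0.$$

Divide (10) by γ and put $p=\hat r/\gamma-1$. Equation (3) and $1-\xi(1-x^2)/4\le\gamma(1-\xi/4)$ give $\hat r/\gamma\le r$. Equation (3) also gives $\hat r/\gamma\ge0.88\,r$. Hence $0.6<p\le r-1$.

After division, the coefficient of X is at least $\kappa-0.075/r$, and the coefficient of D is at most $r/9-0.45$. It follows that

$$pA+B\ \ge\ R\equiv0.71\Big[\kappa-\frac{0.075}{r}-0.011\Big(1-\frac4r\Big)_+\Big].\tag{14}$$

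We can express the left side through the chiral couplings of each fermion:

$$\begin{aligned}
pA+B&=2p\Big(\frac A2+\frac B6\Big)+\frac{3-p}{2}\cdot\frac{2B}{3}\\
&=2p\Big(\frac A2-\frac B6\Big)+(p+3)\frac B3\\
&=2p\,\frac{A+B}{2}+(1-p)B.
\end{aligned}$$

Apply the Cauchy–Schwarz inequality to each line. The norms of the coefficient vectors increase with p for $p>0.6$, so we may replace p by $r-1$:

$$G_u\ge\frac{R^2}{4(r-1)^2+\frac14(r-4)^2},\qquad G_d\ge\frac{R^2}{4(r-1)^2+(r+2)^2},\qquad G_e\ge\frac{R^2}{5(r-1)^2}.\tag{15}$$

Finally, $|A|\le\sqrt{5G_e}$ identically. Above the WW threshold we also have $|D|/9\le0.0082/r\le0.21\sqrt{5G_e}$. Thus $V^2\le7.4\,G_e$ in (11).

*Larger couplings: $\max(|A|,|B|)>0.03$.* Minimizing each quadratic form over one variable gives

$$G_u\ge\max\Big(\frac{4A^2}{17},\frac{4B^2}{9}\Big)\ge2.1\times10^{-4},\qquad G_d\ge\max\Big(\frac{A^2}{5},\frac{B^2}{9}\Big)\ge10^{-4},\tag{16}$$

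and likewise $G_e\ge1.8\times10^{-4}$. Dropping two positive terms in (2) and minimizing over D gives

$$0.64\ge\Phi\ge\Big(\frac15-\frac{\xi}{4-\xi}\Big)X^2\ge0.13X^2,$$

so $X\le2.22$. Equation (13) and $|A-B|\le\sqrt{8G_e}$ then give $V^2\le15\,G_e$.

The smaller of the two resulting bounds on $F_q$ holds for every c′. This is the floor, shown in table 1.

To compare it with data we use the dark photon as a reference. In the convention of [13], its couplings at first order in the kinetic mixing ε are

$$A=-\frac{\epsilon g'}{c_W(r-c_W^{-2})},\qquad B=-(r-1)A.\tag{17}$$

We compute its $F_q^{\rm DP}$ without the WW width, which can only overstate its signal. Here and below we use $g=0.65$ and $g'=0.357$.

For charge-symmetric cuts, the accepted Drell–Yan signal is a sum of $F_u$ and $F_d$ with positive weights that depend only on the mass [14]. The littlest Higgs Z′ therefore yields at least as many events as a dark photon with

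$$\epsilon_{\min}^2=\min_{q=u,d}\frac{F_q^{\rm floor}}{F_q^{\rm DP}/\epsilon^2}.$$

No parton distributions enter this comparison.

| $m$ (GeV) | 110 | 120 | 140 | 160 | 180 | 200 |
|---|---|---|---|---|---|---|
| $10^6F_u^{\rm floor}$, κ = 0.1 | 7.2 | 7.2 | 5.8 | 3.2 | 1.3 | 0.52 |
| $10^6F_d^{\rm floor}$, κ = 0.1 | 3.4 | 3.2 | 2.3 | 1.6 | 0.75 | 0.32 |
| $10^3F_u^{\rm DP}/\epsilon^2$ | 14.7 | 11.8 | 10.9 | 10.8 | 10.9 | 11.0 |
| $10^3F_d^{\rm DP}/\epsilon^2$ | 15.9 | 10.4 | 6.8 | 5.5 | 4.8 | 4.4 |
| $10^5\epsilon^2_{\min}$, κ = 0.1 | 21 | 30 | 34 | 29 | 12 | 4.7 |
| $10^5\epsilon^2_{\min}$, κ = 0.064 | 3.4 | 6.4 | 9.3 | 9.1 | 3.8 | 1.5 |

*Table 1. Lower bounds on the dilepton signal for arbitrary c′, and the equivalent dark photon mixing.*

The CMS dimuon search [15] covers 110–200 GeV. Its 90% CL upper limits on ε lie between 2×10⁻³ and 5×10⁻³, as summarized in [16]. We use the weakest value, $\epsilon^2=2.5\times10^{-5}$, at every mass. The tree level floor exceeds it throughout, so the whole interval is excluded.

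Because κ is accidentally small, one loop effect is important. The top partner has U(1) charges $(\frac35,\frac1{15})$. Through mixing, the light $t_R$ acquires an extra coupling $qX$ [4,5], with

$$q=\frac15\,\frac{\lambda_1^2}{\lambda_1^2+\lambda_2^2},\qquad \frac{m_{t'}}{m_t}=\frac fv\,\frac{\lambda_1^2+\lambda_2^2}{\lambda_1\lambda_2},$$

where $\lambda_{1,2}$ are the top sector Yukawa couplings. The left and right top couplings then differ by $(A-B-2qX)/2$.

Top loops below $m_{t'}$ supply a fraction τ of $v^2$ [17]. They replace $\zeta^2$ in (2) by $(1-\tau)\zeta^2+\tau(A-B-2qX)^2$. Apart from corrections of order τξ to the sum rule, this replaces κ by

$$\hat\kappa=\kappa-\tau(\kappa+2q),\qquad \tau=\frac{3m_t^2}{8\pi^2v^2}\,\ell,\qquad \ell=\ln\frac{m_{t'}^2}{m_t^2}.\tag{18}$$

With a running top mass of 163 GeV, $f\le1.3$ TeV and perturbative couplings $\lambda_1\le2\lambda_2$, the smallest value is $\hat\kappa=0.064$. The last row of table 1 shows that 110–180 GeV remains excluded in this leading logarithmic approximation. The boundary $c'^2=0.43$ found from U moves to 0.41.

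## The Surviving Z′ Boson

Above 200 GeV the signal falls quickly, because θ decreases and bosonic decays take over. Table 2 gives two points with

$$c'^2=\tfrac25,\qquad c=0.1,\qquad \lambda_1=\lambda_2,\qquad x=0.45,\qquad m_H=125.2\ {\rm GeV}.$$

We use (6)–(8) with $\hat\kappa$, and add the top partner loops of [18]. For $\lambda_1=\lambda_2$, with $s_L=v/2f$ and $m_t=172.5$ GeV, these are

$$T_{t'}=\frac{3m_t^2s_L^2}{16\pi^2\alpha v^2}(2\ell-1),\qquad S_{t'}=\frac{s_L^2}{6\pi}(2\ell-5),\qquad U_{t'}=\frac{5s_L^2}{6\pi}.$$

The decay to Zh adds $\frac18\zeta^2\lambda^{1/2}(\lambda+12m_Z^2/m^2)$ to G, where $\zeta\simeq g_Z\theta m^2/m_Z^2$ and

$$\lambda=\Big[1-\frac{(m_H+m_Z)^2}{m^2}\Big]\Big[1-\frac{(m_H-m_Z)^2}{m^2}\Big].$$

Following the idea of [19], we normalize the resonance to the continuum. Integrating the Breit–Wigner peak shows that it contains as many events as an interval of $q\bar q$ Drell–Yan continuum of width

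$$\Delta_q=\frac{12\pi^2mF_q}{\sum_{i,j=L,R}\big[e^2Q_qQ_e+g_Z^2\,g_i^qg_j^e\,m^2/(m^2-m_Z^2)\big]^2},\tag{19}$$

where $g_i=t_3-s_W^2Q$. We neglect interference, as in [12].

| | I | II |
|---|---|---|
| $f$ (TeV) | 1.56 | 1.80 |
| $m$ (GeV) | 250 | 290 |
| $\hat\kappa$ | 0.075 | 0.073 |
| θ | 0.0113 | 0.0079 |
| S, T, U | 0.005, −0.004, 0.014 | 0.007, −0.002, 0.007 |
| χ² from (9) | 0.4 | 0.5 |
| BR(ee), BR(WW), BR(Zh) | 0.0063, 0.50, 0.32 | 0.0035, 0.52, 0.38 |
| $\Delta_u,\ \Delta_d$ (GeV) | 0.075, 0.17 | 0.024, 0.057 |
| W′, t′, triplet masses (TeV) | 5.1, 2.2, 1.26 | 5.9, 2.5, 1.45 |

*Table 2. Two surviving points. The Standard Model has χ² = 0.3 with the same inputs.*

Both points fit the EW data as well as the Standard Model does. At point I, x can vary by about ±0.05 within Δχ² < 4. Its full range can absorb any omitted contribution to T between −0.16 and +0.6. The Higgs couplings to W bosons and light fermions, given in [7], are reduced by only 1–2%.

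In 139 fb⁻¹, ATLAS [12] finds 178,000 ee and 138,700 μμ events above 225 GeV. The fitted ee spectrum falls approximately as $m^{-4}$. At 250 GeV this gives about 1600 ee events per GeV, or a fiducial cross section of 18 fb/GeV for the quoted 64% efficiency.

We overestimate the signal by attributing all of this background to d-type Drell–Yan production. Point I then gives 3.1 fb, below the observed 95% CL limit of 3.6 fb at 250 GeV.

At 290 GeV there are $n\simeq1500$ events per GeV in the two channels together. A Gaussian peak of resolution σ has expected significance $\Delta\,[n/(2\sqrt\pi\sigma)]^{1/2}$. Even with 1% resolution and the same overestimate, point II gives only 0.7σ.

Without the top logarithm, equally good EW fits occur at $x=0.55$, and the signals are 1.8 times larger. Point I is then marginal, while point II reaches only 1.3σ.

The W′ lies above the 4.8 TeV limit of the 2026 CMS combination for a strongly coupled triplet [20]. Its fermion coupling, 0.065, is also less than half that of the CMS benchmark. The top partner is well above the pair production limits of about 1.5 TeV [21].

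## Future Prospects

At δ = 0 and well above the bosonic thresholds, both $G_q$ and the leptonic branching ratio fall as $m^{-4}$. The dilepton significance then falls roughly as $m^{-10}$.

Increasing the luminosity from 139 to 3000 fb⁻¹ raises the statistical significance by a factor of 4.6, which extends the mass reach by less than 20%. Dilepton searches will therefore leave most of the range 300–500 GeV open at δ = 0.

The WW and Zh channels are natural complements. So is $t\bar tZ'$ production, since the coupling $qg_X\simeq0.07$ does not vanish at δ = 0 or decrease with mass.

## Fine-tuning

In [6], the closeness of $c'^2$ to 2/5 was identified as the main tuning of the model. This conclusion depends on omitting the gauge invariant kinetic mixing of $B_1$ and $B_2$ [22], an operator noted in [2,3]. Light fermion loops generate it, since those fermions carry both charges.

With this operator the U(1) kinetic form is still $(B-\delta X)^2/g'^2+X^2/g_X^2$, but δ and $g_X$ are independent. The reflection

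$$X\to-X,\qquad B\to B$$

is a symmetry of the gauge kinetic terms and the light fermion currents precisely when δ = 0. It is broken by the X charges of Σ and of the top sector.

To find the size of the breaking, let $q_X$ denote the X charge at fixed B. The one loop running is

$$\frac{d}{d\ln\mu}\frac{\delta}{g'^2}=\frac{b}{8\pi^2},\qquad b=\frac23\sum_{\rm Weyl}y\,q_X+\frac13\sum_{\rm complex\ scalars}y\,q_X.\tag{20}$$

The contributions to b are as follows.

- Light fermions have $q_X=0$ and give nothing.
- The scalars have $q_X=-\kappa y$. The doublet gives −1/60 and the triplet −1/10.
- The top sector gives 8/15 above $m_{t'}$, and $4q/3$ between $m_t$ and $m_{t'}$.

Starting from δ = 0 at $\Lambda=4\pi f$, the spectra of table 2 give $\delta\simeq-2\times10^{-3}$. This raises the signal at point II by a factor of 2.4, which leaves it below 2σ. The required smallness of δ is therefore radiatively stable.

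The symmetry does not fix $g_X$, so the hypercharge quadratic divergence need not cancel. The Higgs mass term couples to $B_1B_2$, whose high momentum propagator at δ = 0 is proportional to $g'^2-6g_X^2/25$. Thus

$$|\delta m_H^2|=\frac{3\Lambda^2}{32\pi^2}\Big|g'^2-\frac{6}{25}g_X^2\Big|=0.19f^2\,\Big|1-\Big(\frac{g_X}{0.73}\Big)^2\Big|.\tag{21}$$

The top partner contribution used in [6] is $0.32f^2$ for $\lambda_1=\lambda_2$. Any $g_X$ from 0.73 to about 1.2 gives a smaller contribution than this, and raising $g_X$ only weakens the dilepton signal. No precise relation between gauge couplings is needed.

Two tunings remain. The first is the Higgs mass. The measure of [6] gives $\delta_{FT}=(0.22\ {\rm TeV}/f)^2$, which is 2.0% and 1.5% at our two points, short of the 10% required there.

The second is the quartic coupling. In the potential of [3], the two collective terms have coefficients $a(g_1^2+g_1'^2)$ and $a(g_2^2+g_2'^2)-a'\lambda_1^2$. This labeling, opposite to the one adopted in [6], pairs the top Yukawa coupling with the gauge group that preserves the same SU(3). The second coefficient must be $(1+x)/(1-x)=2.6$ times the first, which requires a 4% cancellation.

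## Discussion

The littlest Higgs Z′ has an irreducible coupling to quarks and leptons, fixed by the sum rule (10). It is excluded from 110 to 200 GeV at tree level for every U(1) mixing angle, and up to 180 GeV with the top logarithm for $\lambda_1\le2\lambda_2$. Together with the U parameter, this closes the region near $c'^2=2/5$ from f = 0.5 TeV to 1.1–1.2 TeV. Unlike a bound from W′ searches, the exclusion cannot be evaded by reducing c. At f = 1.6–1.8 TeV, by contrast, the model passes all the constraints considered here.

The analysis has three limits.

- It does not decide the interval between the excluded range and 250 GeV, or the corner $m<110$ GeV with $c'^2$ above 0.41–0.43.
- For the surviving points we have not recast the low mass WW and Zh searches, the CMS dilepton search above 200 GeV, or 13.6 TeV data.
- As in the earlier studies, we omit additional operators generated between the partner masses and the cutoff. Their coefficients depend on the UV completion.
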